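\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\Rdef}{R^{\mathrm{def}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\overline{\mathrm{Rep}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\pt}{\mathrm{pt}}

\title[Finite covers of products of surfaces]{Finite covers of products of surfaces\\ and the Atiyah--Segal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

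\begin{document}

\begin{abstract}
For a product of aspherical surfaces, deformation $K$--theory agrees with topological $K$--theory in high degrees, and the stable moduli space of flat unitary connections has no homotopy above the dimension. We show that both statements fail for finite covers of such products. For each odd prime $p$, a product of two closed orientable surfaces of genus at least two has a cover of degree $p^2$ whose stable moduli space has exponentially growing $p$--torsion in its homotopy groups. In particular, the deformation $K$--theory of a closed nonpositively curved $4$--manifold need not be eventually periodic. For a fiber product of two free groups over a finite group $G$, we show that vanishing holds at $p$ over every subgroup of $G$ exactly when the Sylow $p$--subgroups of $G$ are cyclic. The main tool is an extension of Lawson's product formula to fiber products.
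\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group. Carlsson's deformation $K$--theory spectrum $\K(\Gamma)$ \cite{Carlsson} is the group completion of the topological category of finite dimensional unitary representations of $\Gamma$. The \emph{stable moduli space} of $\Gamma$ is
$$\M(\Gamma)=\colim_{n\to\infty}\M_n(\Gamma),\qquad \M_n(\Gamma)=\Hom(\Gamma,U(n))/U(n).$$
For the fundamental group of a closed manifold, it parametrizes flat unitary connections up to gauge equivalence and stabilization. Ramras \cite{R-surface} put forward two statements that he expected to hold for many groups with compact classifying space.
\begin{itemize}
\item[(AS)] For all large $n$, there is an isomorphism $\K_n(\Gamma)\cong K^{-n}(B\Gamma)$.
\item[(V)] The groups $\pi_n\M(\Gamma)$ vanish above the cohomological dimension of $\Gamma$.
\end{itemize}
The first is an analogue of the Atiyah--Segal theorem. Lawson \cite{L-Bott} showed that the second amounts, under a mild hypothesis, to Bott periodicity for $\K(\Gamma)$ in high degrees. Together they are a counterpart of the Quillen--Lichtenbaum conjecture.

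Both statements hold for free groups \cite{L-Bott}. By Yang--Mills theory and Lawson's product formula \cite{L-prod}, they hold for aspherical surfaces and their products \cite{R-surface,R-moduli}. Periodicity also holds for all virtually abelian groups \cite{R-crystal}, so it survives passage from a torus to its finite quotients. Statement (AS) is known to fail for the Heisenberg group, for groups with too few representations, and in the presence of property (T) \cite{L-Bott,R-surface,R-TAS}. In those examples the spectrum is still periodic in high degrees, and Ramras observed in \cite{R-surface,R-crystal} that this was so in every example known to him. We have not found a non-periodic example in the literature. Recent work of Willett \cite{Willett} and Bunke \cite{Bunke} studies the comparison with topological $K$--theory after enlarging representations to quasi-representations. Here we keep to genuine representations.

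The first case left open by these results is that of a manifold finitely covered by a product of two hyperbolic surfaces. We show that both statements already break down there. Write $M^g$ for the closed orientable surface of genus $g$.

\medskip
\noindent{\bf Theorem \ref{main}}\quad
{\sl Let $p$ be an odd prime and let $g,h\geq 2$. There is a regular covering $X\to M^g\times M^h$ of degree $p^2$ with the following properties.
\begin{enumerate}
\item For $n>4$ the group $\pi_n\M(\pi_1X)$ is a finite abelian $p$--group. For infinitely many $n$ it needs at least $\frac13(p-1)^n$ generators.
\item For infinitely many $n$, the Bott map $\K_n(\pi_1X)\to\K_{n+2}(\pi_1X)$ is not an isomorphism. For infinitely many $n$, the group $\K_n(\pi_1X)$ is not isomorphic to $K^{-n}(X)$.
\end{enumerate}}
\medskip

The manifold $X$ is a nonpositively curved locally symmetric space and a smooth complex projective surface. It covers one product of surfaces and is covered by another, in each case with degree $p^2$. Thus neither (AS) nor (V) passes to subgroups or to overgroups of finite index.

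The failure is controlled by a finite group. Every finite index subgroup of a direct product is a fiber product $\Gamma=\Gamma_1\times_G\Gamma_2$ of its two projections over a finite common quotient $G$. For $H\leq G$ we write $\Gamma_H$ for the preimage of $H$ in $\Gamma$.

\medskip
\noindent{\bf Theorem \ref{criterion}}\quad
{\sl Let $\Gamma=\Gamma_1\times_G\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are nontrivial finitely generated free groups mapping onto a finite group $G$. For an odd prime $p$, the following are equivalent.
\begin{enumerate}
\item The Sylow $p$--subgroups of $G$ are cyclic.
\item For every $H\leq G$ and every $n>2$, we have $\pi_n\M(\Gamma_H)\otimes\Z_{(p)}=0$.
\item For every $H\leq G$, we have $\pi_n\M(\Gamma_H)\otimes\Z_{(p)}=0$ for all large $n$.
\end{enumerate}}
\medskip

The implication from (1) to (2) also holds at the prime $2$, and it holds for closed surfaces with the appropriate bound on $n$ (Theorem \ref{cyclic-Sylow}). We do not determine the exact criterion at the prime $2$.

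Here is the source of the torsion. Let a free group $F$ map onto $G=(\Z/p)^2$ with kernel $\Lambda$. A $G$--invariant irreducible representation of $\Lambda$ has an extension obstruction in $H^2(G;U(1))\cong\Z/p$, and all $p$ values occur. Lawson's computation for free groups forces these $p$ families to be joined by paths of representations invariant under each of the $p+1$ subgroups of order $p$. Those paths create cycles, which must be filled by further $G$--invariant representations, and so on. For odd $p$ the number of cells needed grows exponentially. The cells cancel in $\M(F)$, but they do not cancel in $\M(F\times_GF)$.

Several ingredients come from earlier work. The cell-by-cell study of moduli spaces is due to Lawson \cite{L-prod,L-Bott}, and Ramras combined it with projective representation theory in \cite{R-crystal}. We organize Clifford theory using Mackey modules over the representation ring, in the manner of Dell'Ambrogio \cite{DA} and Lewis--Mandell \cite{LM}. Our counting argument is an algebraic variant of Smith theory. The dichotomy in Theorem \ref{criterion} parallels Bouc's theorem \cite{Bouc} that, for odd $p$, all finitely generated cohomological Mackey functors in characteristic $p$ have polynomial growth exactly when the Sylow $p$--subgroups are cyclic. We do not use that theorem.

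Section \ref{sec-ring} describes a chain-level model for the deformation representation ring and collects the results we quote. Section \ref{sec-product} proves the product formula. Section \ref{sec-cyclic} treats cyclic covers and proves the vanishing theorem. Section \ref{sec-growth} contains the counting argument, and the main theorems are proved in Section \ref{sec-main}. Section \ref{sec-further} gives a further consequence and two questions.

\section{The deformation representation ring}\label{sec-ring}

In this section we replace the stable moduli space by a chain complex with good functorial properties. All representations are unitary and finite dimensional.

\subsection{A chain-level model}

Direct sum makes $\Rep(\Gamma)=\coprod_{n\geq0}\M_n(\Gamma)$ a commutative topological monoid. It is cancellative, and compact Hausdorff in each rank. The associated connective spectrum is the \emph{deformation representation ring} $\Rdef(\Gamma)$.

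\begin{definition}
For a commutative topological monoid $M$, let $A(M)$ be the chain complex of the simplicial abelian group obtained by taking Grothendieck groups levelwise in the singular complex of $M$. We write $A(\Gamma)=A(\Rep(\Gamma))$.
\end{definition}

By Quillen \cite{Quillen}, this simplicial abelian group models the group completion of $M$. Hence $H_nA(\Gamma)\cong\Rdef_n(\Gamma)$, naturally in $\Gamma$. The functor $A$ takes sums of monoid homomorphisms to sums of chain maps. A continuous biadditive pairing of monoids induces a pairing of complexes through the shuffle map. A continuous map $D\to M$ induces a chain map $C_*(D)\to A(M)$.

\begin{lemma}[Lawson]\label{attach}
Let $N\subset M$ be closed submonoids of $\Rep(\Gamma)$, or of a finite product of such monoids. Let $D$ be a closed disk, and let $\phi\colon D\to M$ be a map with $\phi(\partial D)\subset N$. Suppose that every element of $M$ is uniquely of the form
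$$\nu+\phi(x_1)+\dots+\phi(x_m),$$
where $\nu\in N$ and the $x_i$ form an unordered collection of interior points of $D$, with repetitions allowed. Then $C_*(D,\partial D)\to A(M)/A(N)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Form the pushout of commutative topological monoids obtained by attaching $D$ to $N$ along $\partial D$. It maps bijectively to $M$. In each rank this is a continuous map from a compact space to a Hausdorff space, so it is a homeomorphism. Lawson \cite[Proposition 1]{L-Bott} shows that such a pushout induces a homotopy pushout of spectra, in which $H\Z\wedge D_+$ is attached along $H\Z\wedge\partial D_+$. This is the assertion.
\end{proof}

The space $\M_n(\Gamma)$ is a compact semi-algebraic set, and its reducible points form a closed semi-algebraic subset. It therefore has a finite CW structure in which the reducible points form a subcomplex. If a finite group acts on $\M_n(\Gamma)$ through outer automorphisms of $\Gamma$, we may take this to be an equivariant CW structure \cite{Park-Suh}; see also \cite{L-Bott,R-crystal}. We call the cells outside the reducible locus \emph{irreducible}.

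List the irreducible cells of all the $\M_n(\Gamma)$, $n\geq1$, first by rank and then by dimension. The submonoid generated by the first $l$ open cells contains their closures, so it is closed. By uniqueness of the decomposition into irreducibles, it is obtained from its predecessor as in Lemma \ref{attach}.

\subsection{Bott periodicity, free groups and surfaces}

By a \emph{free or surface group} we mean a nontrivial finitely generated free group, or the fundamental group of $M^g$ for some $g\geq1$. Finite index subgroups of such groups are again of this kind. We use the following results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item {\rm\cite{L-Bott}} For every finitely generated $\Gamma$ there is a long exact sequence
$$\cdots\to\K_{n-2}(\Gamma)\xrightarrow{\beta}\K_n(\Gamma)\to\Rdef_n(\Gamma)\to\K_{n-3}(\Gamma)\to\cdots,$$
where $\beta$ is the Bott map.
\item {\rm\cite[Section 6]{R-surface}} Suppose that every representation of $\Gamma$ is a summand of one that can be deformed to a trivial representation. Then $\pi_n\M(\Gamma)\cong\Rdef_n(\Gamma)$ for $n>0$.
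\item {\rm\cite{L-Bott,R-surface,R-moduli}} If $\Gamma$ is a free or surface group, then each space $\Hom(\Gamma,U(n))$ is path connected, and $\Rdef_n(\Gamma)\cong H^n(\Gamma;\Z)$ for all $n$.
\end{enumerate}
\end{theorem}

We need to know the isomorphisms in (3). In degree $0$ the isomorphism is the rank. In degree $1$ the determinant gives a map $\Rdef_1(\Gamma)\to H^1(\Gamma;\Z)$, which is split by the one-dimensional representations. It is an isomorphism because both groups are free abelian of the same rank. In degree $2$, the group $\Rdef_2(\pi_1M^g)$ is the cokernel of the Bott map. The isomorphism $\K_2(\pi_1M^g)\cong K^{-2}(M^g)$ of \cite{R-surface} identifies this cokernel with $H^2(M^g;\Z)$, naturally for smooth maps of surfaces.

\begin{lemma}\label{moduli}
If $\Gamma$ has finite index in a product $\Gamma_1\times\Gamma_2$ of free or surface groups, then $\pi_n\M(\Gamma)\cong\Rdef_n(\Gamma)$ for $n>0$.
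\end{lemma}

\begin{proof}
A representation of $\Gamma$ is a summand of the restriction of the induced representation of $\Gamma_1\times\Gamma_2$. The induced representation is a sum of tensor products of representations of the factors. It can therefore be deformed to a trivial representation, and Theorem \ref{known}(2) applies.
\end{proof}

\section{A product formula for fiber products}\label{sec-product}

Lawson's product formula rests on the fact that irreducible representations of a direct product are tensor products. For a fiber product, Clifford theory takes the place of this fact. The result of this section is that $\Rdef(\Gamma_1\times_G\Gamma_2)$ is a derived tensor product over a ring that records equivariant vector bundles on finite $G$--sets.

\subsection{Mackey modules}

Fix a central extension of finite groups
$$1\to Z\to E\to G\to1.$$
For $H\leq G$, let $\wt H$ be the preimage of $H$ in $E$. We assume that
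\begin{equation}\label{kills}
H^2(H;U(1))\to H^2(\wt H;U(1))\quad\text{is zero for every }H\leq G.
\end{equation}
We use two cases. In the first, $G$ is cyclic and $E=G$. In the second, $G=(\Z/p)^2$ and $E$ is the Heisenberg group of order $p^3$. Condition \eqref{kills} holds in both. Indeed, cyclic groups have trivial Schur multiplier, and $H^2((\Z/p)^2;U(1))$ is generated by the class of the Heisenberg extension.

\begin{definition}
The objects of the additive category $\B$ are the finite $G$--sets. The morphism group $\B(S,T)$ is the Grothendieck group $K_E(S\times T)$ of $E$--equivariant complex vector bundles on $S\times T$. Composition is convolution:
$$(\eta\circ\xi)_{s,u}=\bigoplus_t\eta_{t,u}\otimes\xi_{s,t}.$$
A \emph{$\B$--module} is an additive functor from $\B$ to abelian groups.
\end{definition}

Equivalently, a $\B$--module is a module over the endomorphism ring of $\coprod_HG/H$. This ring is finitely generated as an abelian group, so it is Noetherian. The representable modules $P_S=\B(S,-)$ are projective. Transposition identifies $\B$ with its opposite. Hence any two modules have a tensor product over $\B$, and $P_S\otimes_\B N=N(S)$.

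Let $\Gamma\to E$ be a homomorphism from a finitely generated group. For a finite $G$--set $S$, let $\Rep(\Gamma;S)$ be the monoid of isomorphism classes of $\Gamma$--equivariant Hermitian vector bundles on $S$. We topologize it as the product, over the $\Gamma$--orbits in $S$, of the monoids $\Rep$ of the stabilizers. An $E$--equivariant bundle $\xi$ on $S\times T$ gives a continuous homomorphism
$$\Rep(\Gamma;S)\to\Rep(\Gamma;T),\qquad(\xi V)_t=\bigoplus_s\xi_{s,t}\otimes V_s.$$
This construction is additive in $\xi$ and compatible with convolution. So
$$\uA(\Gamma)\colon S\mapsto A(\Rep(\Gamma;S))$$
is a chain complex of $\B$--modules. If $\Gamma\to G$ is onto, its value on $G/H$ is $A(\Gamma_H)$, where $\Gamma_H$ is the preimage of $H$.

\subsection{The formula}

Let $\Gamma_1$ and $\Gamma_2$ be finitely generated groups. Let $\Gamma_1\to G$ be a surjection with kernel $\Lambda$, and let $\Gamma_2\to E$ be any homomorphism. Put
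$$\wt\Gamma_1=\Gamma_1\times_GE,\qquad\Gamma=\Gamma_1\times_G\Gamma_2=\wt\Gamma_1\times_E\Gamma_2.$$
For $V\in\Rep(\wt\Gamma_1;S)$ and $W\in\Rep(\Gamma_2;S)$, the space
$$\langle V,W\rangle=\bigoplus_{s\in S}V_s\otimes W_s$$
is a representation of $\Gamma$. This pairing is continuous and biadditive. It satisfies $\langle\xi V,W\rangle=\langle V,\xi^tW\rangle$, where $\xi^t$ is the transpose of $\xi$.

\begin{theorem}\label{product}
The pairing induces a quasi-isomorphism
$$\uA(\wt\Gamma_1)\otimes^{\mathbb L}_\B\uA(\Gamma_2)\longrightarrow A(\Gamma_1\times_G\Gamma_2).$$
Moreover, $\uA(\wt\Gamma_1)$ is quasi-isomorphic to a complex of projective modules with one summand $P_{G/H}$ in degree $k$ for each $G$--orbit of irreducible $k$--cells of $\Rep(\Lambda)$ with stabilizer $H$.
\end{theorem}

\begin{proof}
Choose $G$--CW structures on the spaces $\M_n(\Lambda)$. List representatives $e_1,e_2,\ldots$ of the orbits of irreducible cells, first by rank and then by dimension. Let $\sigma_j\colon D_j\to\M_{n_j}(\Lambda)$ be the characteristic map of $e_j$, and let $H_j$ be the common stabilizer of the points of $e_j$.

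\smallskip
\emph{Step 1: lifting the cells.} We show that $\sigma_j$ lifts along the restriction map
$$r\colon\M_{n_j}\big((\wt\Gamma_1)_{H_j}\big)\to\M_{n_j}(\Lambda).$$
The obstruction to extending an irreducible representation in $e_j$ to $(\wt\Gamma_1)_{H_j}$ is inflated from $H^2(H_j;U(1))$. It vanishes by \eqref{kills}. The extensions are permuted freely and transitively by the finite group $\Hom(\wt H_j,U(1))$. Since $r$ is a closed map, it is a covering map over $e_j$. So we obtain a lift on the interior of $D_j$.

Every fiber of $r$ is finite, by Frobenius reciprocity. The set of limit values of our lift at a point of $\partial D_j$ is a nested intersection of compact connected sets, and it lies in a single fiber. It is therefore one point, and the lift extends continuously to $D_j$. We regard it as a map
$$\phi_j\colon D_j\to\Rep(\wt\Gamma_1;G/H_j).$$

\smallskip
\emph{Step 2: filtering $\Rep(\Gamma)$.} The group $\Lambda$ is normal in $\Gamma$, with quotient $\Gamma_2$. Let $M_j\subset\Rep(\Gamma)$ consist of the representations all of whose irreducible $\Lambda$--constituents lie in $Ge_1\cup\dots\cup Ge_j$. This is a closed submonoid, and the pairing with $\phi_j(\partial D_j)$ lands in $M_{j-1}$. We claim that the pairing with $\phi_j$ induces a quasi-isomorphism
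\begin{equation}\label{layer}
C_*(D_j,\partial D_j)\otimes\uA(\Gamma_2)(G/H_j)\longrightarrow A(M_j)/A(M_{j-1}).
\end{equation}

Let $x$ be an interior point of $D_j$. The fibers of $\phi_j(x)$ are the distinct $G$--conjugates of $\sigma_j(x)$. So $W\mapsto\langle\phi_j(x),W\rangle$ is an equivalence from $\Gamma_2$--equivariant bundles on $G/H_j$ to representations of $\Gamma$ whose $\Lambda$--constituents lie in the orbit of $\sigma_j(x)$. Its inverse sends $V$ to the bundle with fibers $\Hom_\Lambda(\phi_j(x)_s,V)$.

List the irreducible cells of $\Rep(\Gamma_2;G/H_j)$ as in Section \ref{sec-ring}, with characteristic maps $\psi_l$ defined on disks $D'_l$. Let $N_l$ be the submonoid generated by the first $l$ cells. Let $M_{j,l}$ be the closed submonoid generated by $M_{j-1}$ and the pairings of $\phi_j(D_j)$ with $N_l$. By the equivalence above, $M_{j,l}$ is obtained from $M_{j,l-1}$ by attaching the disk $D_j\times D_l'$ along $\langle\phi_j,\psi_l\rangle$, as in Lemma \ref{attach}. The shuffle product of the fundamental classes of two disks is the fundamental class of their product. Applying Lemma \ref{attach} on both sides, we find that
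$$C_*(D_j,\partial D_j)\otimes\big(A(N_l)/A(N_{l-1})\big)\longrightarrow A(M_{j,l})/A(M_{j,l-1})$$
is a quasi-isomorphism. These filtrations are finite in each rank. Induction on $l$ and passage to the union now give \eqref{layer}.

\smallskip
\emph{Step 3: filtering $\uA(\wt\Gamma_1)$.} The same condition on $\Lambda$--constituents defines subcomplexes of $\B$--modules $\uA_j\subset\uA(\wt\Gamma_1)$, whose union is $\uA(\wt\Gamma_1)$. The family $\phi_j$ defines a map
\begin{equation}\label{cell}
C_*(D_j,\partial D_j)\otimes P_{G/H_j}\longrightarrow\uA_j/\uA_{j-1}.
\end{equation}
Evaluate this map on $G/K$. The result is \eqref{layer} for the finite group $\Gamma_2=\wt K$, because in that case $\Gamma=(\wt\Gamma_1)_K$ and $\Rep(\wt K;G/H_j)$ is discrete with Grothendieck group $\B(G/H_j,G/K)$. So \eqref{cell} is a quasi-isomorphism. This proves the second assertion.

For general $\Gamma_2$, the pairing sends $\uA_j\otimes_\B\uA(\Gamma_2)$ into $A(M_j)$. By \eqref{cell}, the map that it induces from $(\uA_j/\uA_{j-1})\otimes_\B^{\mathbb L}\uA(\Gamma_2)$ to $A(M_j)/A(M_{j-1})$ is identified with \eqref{layer}. The first assertion follows by induction on $j$ and passage to the union.
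\end{proof}

\section{Cyclic covers}\label{sec-cyclic}

We now show that $\uA(\Gamma)$ has a short projective resolution when $\Gamma$ is a free or surface group and $G$ is cyclic. This gives the vanishing theorem. It is also the input for the counting argument in the next section.

Let $U$ be the $\B$--module with $U(S)=\Z[S]$, on which a bundle $\xi$ acts by the matrix of ranks of its fibers. The group $G$ acts on $U$ by module automorphisms.

\begin{lemma}\label{homology}
Let $\Gamma$ be a free or surface group, with a homomorphism to $E$. Then there are natural isomorphisms of $\B$--modules $H_i\uA(\Gamma)\cong H^i(\Gamma;U)$ for $i=0,1$.
\end{lemma}

\begin{proof}
A bundle $V\in\Rep(\Gamma;S)$ has a rank in $\Z[S]^\Gamma$. Choose orthonormal bases of its fibers. The determinants of the maps $\gamma\colon V_s\to V_{\gamma s}$ then form a cocycle, with class $\det V\in H^1(\Gamma;U(1)^S)$. By Theorem \ref{known}(3) and Shapiro's lemma, the rank and the determinant induce isomorphisms
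$$H_0\uA(\Gamma)(S)\cong\Z[S]^\Gamma,\qquad H_1\uA(\Gamma)(S)\cong\pi_1H^1(\Gamma;U(1)^S)=H^1(\Gamma;\Z[S]).$$
The rank of $\xi V$ is obtained by applying the rank matrix of $\xi$. The same is true of its determinant, up to a factor that depends only on $\xi$ and on the rank of $V$. That factor is locally constant, so it does not affect fundamental groups.
\end{proof}

For a module $L$ over a finite group $H$, we write $\widehat H^0(H;L)$ for the quotient of $L^H$ by the image of the norm. We apply this functor to chain complexes degree by degree. For a permutation module over a group of order $p$, it is the $\F_p$--vector space spanned by the fixed basis elements.

\begin{proposition}\label{perfect}
Let $E=G$ be cyclic. Let $\Gamma$ be a free or surface group of cohomological dimension $d$, mapping onto $G$. Let $T$ be a bounded below complex of projective $\B$--modules quasi-isomorphic to $\uA(\Gamma)$.
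\begin{enumerate}
\item The complex $T$ is chain homotopy equivalent to a complex of projectives concentrated in degrees $0,\dots,d$.
\item If $\Gamma$ is free and $G$ has prime order $p$, then the homology of $\widehat H^0(G;T(G/1))$ is $\F_p$ in degrees $0$ and $1$, and is zero otherwise.
\end{enumerate}
The same holds after localizing at $p$.
\end{proposition}

\begin{proof}
The map $\Gamma\to G$ lifts to a surjection onto $\Z$. So we may choose a basis of the free group, or a standard generating set of the surface group, in which all generators but the first map trivially to $G$. The map then factors through $\Gamma\to\Z^d$, where in the surface case we pinch off all handles but the first. Let $m$ be the number of generators killed in $\Z^d$. They act trivially on $U$, so
$$H^1(\Gamma;U)\cong H^1(\Z^d;U)\oplus U^m.$$
Consider the map $\uA(\Z^d)\to\uA(\Gamma)$. By Lemma \ref{homology}, it is an isomorphism on $H_0$, and it is injective on $H_1$ with cokernel $U^m$. In the surface case it is an isomorphism on $H_2$, because the induced maps of connected covers have degree one. Its cone is therefore quasi-isomorphic to $U^m$, placed in degree $1$. Since $E=G$, the module $U$ is the projective module $P_{G/1}$.

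The irreducible representations of the kernel of $\Z^d\to G$ form a $d$--torus on which $G$ acts trivially. By Theorem \ref{product}, $\uA(\Z^d)$ is quasi-isomorphic to a complex $T'$ of sums of copies of $P_\pt$, in degrees $0,\dots,d$. Hence $\uA(\Gamma)$ is quasi-isomorphic to a complex obtained from $T'$ by adjoining $P_{G/1}^m$ in degree $1$. This proves (1).

For (2), the module $P_{G/1}(G/1)=\Z[G]$ contributes nothing to $\widehat H^0$. The complex $T'(G/1)$ consists of free abelian groups with trivial action, and it has the homology of a circle. So $\widehat H^0(G;T'(G/1))=T'(G/1)\otimes\F_p$ has the stated homology.
\end{proof}

\begin{theorem}\label{cyclic-Sylow}
Let $\Gamma_1$ and $\Gamma_2$ be free or surface groups, of cohomological dimensions $d_1$ and $d_2$, mapping onto a finite group $G$. Let $q$ be a prime for which the Sylow $q$--subgroups of $G$ are cyclic, possibly trivial. Then
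$$\pi_n\M(\Gamma_1\times_G\Gamma_2)\otimes\Z_{(q)}=0\quad\text{for }n>d_1+d_2.$$
\end{theorem}

\begin{proof}
Put $\Gamma=\Gamma_1\times_G\Gamma_2$. By Lemma \ref{moduli} we may work with $\Rdef_*(\Gamma)$. Let $Q\leq G$ be a Sylow $q$--subgroup. Restriction to $\Gamma_Q$ followed by induction is tensor product with $\mathbb C[G/Q]$. This representation is pulled back from $\Gamma_1$, so it can be deformed to a trivial one. The composite is therefore multiplication by $[G:Q]$ on $\Rdef_*(\Gamma)$, and restriction to $\Gamma_Q$ is injective after localizing at $q$.

Now $\Gamma_Q=(\Gamma_1)_Q\times_Q(\Gamma_2)_Q$. By Theorem \ref{product} and Proposition \ref{perfect}(1), the complex $A(\Gamma_Q)$ is quasi-isomorphic to a tensor product of complexes concentrated in degrees at most $d_1$ and $d_2$.
\end{proof}

\section{Growth of the minimal resolution}\label{sec-growth}

Throughout this section $p$ is an odd prime, $G=(\Z/p)^2$, and $E$ is the Heisenberg group, with center $Z$. The letters $H$ and $H'$ denote subgroups of order $p$ in $G$; there are $p+1$ of these. All modules and complexes are localized at $p$. We write $\mu(L)$ for the minimal number of generators of a finitely generated $\Z_{(p)}$--module $L$. This number is subadditive in exact sequences.

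Let $F$ be a finitely generated free group mapping onto $G$, and put $\wt F=F\times_GE$. We will choose a projective resolution $P_\bullet$ of $\uA(\wt F)$ and consider the complex of permutation $G$--modules
$$C=P_\bullet\otimes_\B U.$$
The goal of the section is the following estimate.

\begin{proposition}\label{growth}
Let $b_n=\mu(H_n(C^G))$. Then $b_n+b_{n-3}\geq(p-1)^n$ for every even $n\geq6$.
\end{proposition}

\subsection{The resolution}

The map $F\to G$ lifts to $E$, so $\wt F\cong F\times Z$. The category $\B$ and the complex $\uA(\wt F)$ are graded by the character group of $Z$, according to the action of $Z$ on fibers. We call this grading the \emph{weight}. The morphisms of weight zero are the virtual $G$--equivariant bundles. As a complex of modules over these morphisms, each weight component of $\uA(\wt F)$ is isomorphic to $\uA(F)$.

In particular, the homology of $\uA(\wt F)$ is finitely generated. We may therefore choose a weight-preserving quasi-isomorphism $P_\bullet\to\uA(\wt F)$, where $P_n=0$ for $n<0$ and each $P_n$ is a finite sum of modules $P_{G/K}$ with shifted weights. If $K\neq G$, then $\wt K$ is abelian and every character of $Z$ extends to it. All shifts of $P_{G/K}$ are then isomorphic, and we use the unshifted one.

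Thus $P_n=P_{X_n}$ for a finite $G$--set $X_n$, where the fixed points of $X_n$ are labeled by weights. The differential is given by virtual bundles on $X_n\times X_{n-1}$. Its components between orbits that are not fixed points have weight zero. We have $C_n=\Z_{(p)}[X_n]$, and the differential of $C$ is given by the rank matrices.

For $\xi\in\B(G/K,G/K)$, let $\epsilon(\xi)\in\F_p$ be the total rank of $\xi$ over $\{s\}\times G/K$, reduced modulo $p$. The ring $\B(G/K,G/K)$ is local, with residue map $\epsilon$. Indeed, for $K=G$ it is the localized representation ring of the $p$--group $E$. For $K\neq G$ it is the group ring of the $p$--group formed by the equivariant line bundles on the graphs of the translations of $G/K$.

A component of the differential with $\epsilon\neq0$ is therefore an isomorphism, and it splits off a contractible summand. After removing such summands, degree by degree, we may assume that $P_\bullet$ is \emph{minimal}:
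\begin{equation}\label{minimal}
\epsilon(\xi)=0\text{ for every component $\xi$ between two orbits with the same stabilizer.}
\end{equation}
Let $f_n$ be the number of fixed points of $X_n$, and let $h_n^H$ be the number of orbits with stabilizer $H$.

\begin{lemma}\label{start}
We have $f_0\geq p$.
\end{lemma}

\begin{proof}
The ranks of the $Z$--isotypic parts identify $H_0A(\wt F)$ with $R(Z)_{(p)}$. So $P_0(\pt)$ maps onto $R(Z)\otimes\F_p\cong\F_p^p$. A summand $P_{G/K}$ with $K\neq G$ has zero image, since its image consists of classes induced from $\wt F_K$. A summand $P_\pt$ has image of dimension at most one. This is because an irreducible representation of $E$ is either a character trivial on $Z$, or has rank $p$ with $Z$ acting by scalars.
\end{proof}

Put $\delta_n=1$ for $n=0,1$, and $\delta_n=0$ otherwise.

\begin{lemma}\label{small}
For each $H$ of order $p$:
\begin{enumerate}
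\item the complexes $C$ and $C^H$ have homology only in degrees $0$ and $1$;
\item the homology of $\widehat H^0(H;C)$ in degree $n$ has dimension $\delta_n$;
\item the homology of $\widehat H^0(G/H;P_\bullet(G/H))$ in degree $n$ has dimension $p\,\delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K'<K\leq G$ with $[K:K']=p$, and let $\B'$ be the category associated to the cyclic group $K/K'$. The functor $S\mapsto G\times_KS$ maps $\B'$ into the weight zero part of $\B$. Restricting a weight component of $P_\bullet$ along this functor gives a complex $T$ of $\B'$--modules. It is quasi-isomorphic to the complex $\uA(F_K)$ associated to $F_K\to K/K'$.

The terms of $T$ are projective. To see this, consider an irreducible $E$--equivariant bundle on $X_n\times G/K$. By Clifford theory in prime index, there are two possibilities. Either it stays irreducible on $X_n\times G/K'$, and its $p$ twists by characters of $K/K'$ are distinct. Or it is induced from any one of $p$ distinct conjugate irreducible bundles on $X_n\times G/K'$. These two cases contribute summands represented by the one-point $K/K'$--set and by the free orbit, respectively. So Proposition \ref{perfect} applies to $T$.

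We have $P_S(G/1)=K_Z(S)=\Z_{(p)}[S]\otimes R(Z)$. Hence each weight component of $P_\bullet(G/1)$ is isomorphic to $C$ as a complex of $G$--modules. Taking $K=H$ and $K'=1$ gives (1) and (2). Taking $K=G$ and $K'=H$, and summing over the $p$ weights, gives (3).
\end{proof}

\subsection{Counting cells}

\begin{lemma}\label{Smith}
Let $R=\F_p[\Z/p]$, and let $L$ be a chain complex of $R$--modules with $L_n=R^{a_n}\oplus\F_p^{c_n}$, where $\F_p$ is the trivial module. Suppose that the components $\F_p^{c_n}\to\F_p^{c_{n-1}}$ of the differential vanish. Then
$$c_n\leq a_{n+1}+a_{n-1}+\dim H_n(L).$$
\end{lemma}

\begin{proof}
The differential maps $\F_p^{c_n}$ into the invariants of $R^{a_{n-1}}$, which have dimension $a_{n-1}$. So the cycles in $\F_p^{c_n}$ form a space of dimension at least $c_n-a_{n-1}$. Any such cycle that is a boundary lies in the image of the component $R^{a_{n+1}}\to\F_p^{c_n}$. That image has dimension at most $a_{n+1}$.
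\end{proof}

\begin{lemma}\label{inequalities}
For every $H$ and every $n\geq0$,
\begin{align}
f_n&\leq h^H_{n+1}+h^H_{n-1}+\delta_n,\label{first}\\
p\sum_{H'\neq H}h_n^{H'}&\leq f_{n+1}+f_{n-1}+p\,\delta_n.\label{second}
\end{align}
\end{lemma}

\begin{proof}
The complex $\widehat H^0(H;C)$ is $\F_p[X_\bullet^H]$, and $G/H$ acts on it. Orbits with stabilizer $H$ give free summands, and fixed points give trivial summands. By \eqref{minimal}, the components between trivial summands vanish. Lemmas \ref{Smith} and \ref{small}(2) give \eqref{first}.

For \eqref{second}, let $L=\widehat H^0(G/H;P_\bullet(G/H))$. Choose a character $\chi$ of $G$ that is nontrivial on $H$. Tensoring with $\chi$ is an automorphism of order $p$ of the object $G/H$, and it commutes with translations. It makes $L$ a complex of $R$--modules. A basis of $L_n$ is given by the irreducible $E$--equivariant bundles on $X_n\times G/H$ that are invariant under translation in the second factor. We find the contribution of each orbit $S\subset X_n$.
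\begin{itemize}
\item If $S$ is a point, the bundles in question are the $E$--invariant characters of $\wt H$. These are the characters trivial on $Z$, and $\chi$ permutes them freely and transitively. The contribution is $R$.
\item If $S=G/H'$ with $H'\neq H$, then $S\times G/H$ is a free $G$--orbit. An irreducible bundle on it is determined by its weight, so it is fixed by translations and by $\chi$. The contribution is $R(Z)\otimes\F_p\cong\F_p^p$, with trivial action.
\item If $S=G/H$ or $S=G/1$, then $G/H$ permutes the orbits in $S\times G/H$ freely. The contribution is zero.
\end{itemize}

It remains to check that the differential vanishes between the trivial summands. A component $\xi$ between two orbits with the same stabilizer $H'$ has weight zero. It therefore acts on $R(Z)\otimes\F_p$ as multiplication by $\epsilon(\xi)$, which is zero by \eqref{minimal}. A component between orbits with different stabilizers of order $p$ is a virtual bundle on a free $G$--orbit. It factors through the object $G/1$, whose contribution is zero. Lemmas \ref{Smith} and \ref{small}(3) now give \eqref{second}.
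\end{proof}

Define
$$y_n=\frac{f_n}{p}\quad(n\text{ even}),\qquad y_n=\frac1{p+1}\sum_Hh_n^H\quad(n\text{ odd}).$$

\begin{corollary}\label{exponential}
For all $n\geq0$ we have $y_{n+1}\geq(p-1)y_n$ and $y_n\geq(p-1)^n$.
\end{corollary}

\begin{proof}
Average \eqref{first} over $H$ when $n$ is even, and average \eqref{second} over $H$ when $n$ is odd. In both cases the result is
\begin{equation}\label{recurrence}
y_{n+1}\geq p\,y_n-y_{n-1}-\delta_n.
\end{equation}
So $y_{n+1}\geq(p-1)y_n$ whenever $y_n\geq y_{n-1}+\delta_n$. This condition holds for $n=0$, because $y_{-1}=0$ and $y_0\geq1$ by Lemma \ref{start}. If it holds up to $n$, then $y_n\geq1$. Since $p\geq3$, it follows that $y_{n+1}\geq2y_n\geq y_n+1$, and the induction continues.
\end{proof}

\subsection{The invariant complex}

We will use the following observation twice. Suppose that $0\to B\to L\to L'\to B'\to0$ is an exact sequence of complexes, and that $L$ and $L'$ have no homology above degree $1$. Then the two long exact sequences give
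\begin{equation}\label{shift}
H_m(B')\cong H_{m-2}(B)\quad\text{for }m\geq4.
\end{equation}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $n\geq6$ be even. The average over $H$ of $\sum_{H'\neq H}h_{n-1}^{H'}$ is $p\,y_{n-1}$. Choose $H$ for which this sum is at most its average, and put
$$W=\widehat H^0(G/H;C^H).$$
The module $C_m^H$ has a basis consisting of the sums over $H$--orbits in $X_m$. So $W_m$ has a basis consisting of the fixed points of $X_m$ and the sums over those $G$--orbits that have stabilizer $H'\neq H$.

No boundary in $W$ has a nonzero coefficient at a fixed point. For the boundary of a fixed point, this follows from \eqref{minimal}. For the boundary of an orbit sum, the coefficient is a sum of $p$ equal ranks. Hence the cycles in the span of the fixed points inject into homology. Using Corollary \ref{exponential}, we obtain
$$\dim H_n(W)\geq f_n-\sum_{H'\neq H}h_{n-1}^{H'}\geq p(y_n-y_{n-1})\geq\frac{p(p-2)}{p-1}\,y_n\geq(p-1)^n.$$

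Let $t$ generate $G/H$, and let $N=1+t+\dots+t^{p-1}$. The terms of $C^H$ are permutation modules for $G/H$, so the sequence
$$0\to C^G\to C^H\xrightarrow{t-1}C^H\xrightarrow{N}N(C^H)\to0$$
is exact. By Lemma \ref{small}(1) and \eqref{shift}, we have $H_{n-1}(N(C^H))\cong H_{n-3}(C^G)$. Since $W=C^G/N(C^H)$, there is an exact sequence
$$H_n(C^G)\to H_n(W)\to H_{n-3}(C^G).$$
Thus $b_n+b_{n-3}\geq\dim H_n(W)\geq(p-1)^n$.
\end{proof}

\section{Proof of the main theorems}\label{sec-main}

We first treat fiber products of free groups. The case of closed surfaces will follow by a retraction.

\begin{proposition}\label{free}
Let $p$ be an odd prime, and let $F$ and $F'$ be finitely generated free groups mapping onto $G=(\Z/p)^2$. Then the modules $\Rdef_n(F\times_GF')_{(p)}$ are finitely generated. For infinitely many $n$ they need at least $\frac13(p-1)^n$ generators.
\end{proposition}

\begin{proof}
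We keep the notation of Section \ref{sec-growth}, and put $\Gamma=F\times_GF'$. Lift $F'\to G$ to $E$. By Theorem \ref{product},
$$A(\Gamma)_{(p)}\simeq P_\bullet\otimes_\B\uA(F').$$
By Theorem \ref{known}(3) and Lemma \ref{homology}, the complex $\uA(F')$ has two homology modules, namely $H_0=U^G$ and $H_1=H^1(F';U)$. If $F'$ has rank $k$, they fit into an exact sequence
$$0\to U^G\to U\to U^k\to H^1(F';U)\to0.$$
Put $B'=P_\bullet\otimes_\B H^1(F';U)$, and note that $P_\bullet\otimes_\B U^G=C^G$. Since the $P_n$ are projective, we obtain an exact sequence of complexes
$$0\to C^G\to C\to C^k\to B'\to0.$$
The filtration of $\uA(F')$ by its two homology modules gives a long exact sequence
$$\cdots\to H_{n-1}(B')\to\Rdef_n(\Gamma)_{(p)}\to H_n(C^G)\to H_{n-2}(B')\to\cdots.$$
All terms of $C^G$ and $B'$ are finitely generated, so $r_n=\mu(\Rdef_n(\Gamma)_{(p)})$ is finite.

By Lemma \ref{small}(1) and \eqref{shift}, we have $H_{n-2}(B')\cong H_{n-4}(C^G)$ for $n\geq6$. Hence
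$$b_n\leq r_n+b_{n-4}\quad\text{for }n\geq6.$$
Iterate this inequality starting from $n$ and from $n-3$, which lie in different classes modulo $4$. Proposition \ref{growth} then gives a constant $c$ such that
$$r_1+\dots+r_n\geq b_n+b_{n-3}-c\geq(p-1)^n-c$$
for all even $n\geq6$. If $r_n<\frac13(p-1)^n$ for all large $n$, the left side would be at most $\frac23(p-1)^n$ plus a constant. This is impossible.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $g,h\geq 2$. There is a regular covering $X\to M^g\times M^h$ of degree $p^2$ with the following properties.
\begin{enumerate}
\item For $n>4$ the group $\pi_n\M(\pi_1X)$ is a finite abelian $p$--group. For infinitely many $n$ it needs at least $\frac13(p-1)^n$ generators.
\item For infinitely many $n$, the Bott map $\K_n(\pi_1X)\to\K_{n+2}(\pi_1X)$ is not an isomorphism. For infinitely many $n$, the group $\K_n(\pi_1X)$ is not isomorphic to $K^{-n}(X)$.
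\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Gamma_1=\pi_1M^g$ and $\Gamma_2=\pi_1M^h$. Killing one standard generator in each handle gives split surjections $\Gamma_1\to F_g$ and $\Gamma_2\to F_h$ onto free groups. Compose these with surjections onto $G=(\Z/p)^2$, and let $\Gamma=\Gamma_1\times_G\Gamma_2$. Since $G$ is abelian, $\Gamma$ is normal in $\Gamma_1\times\Gamma_2$, with quotient $G$. Let $X$ be the corresponding covering space.

Both maps $\Gamma_i\to G$ lift to the Heisenberg group $E$, because they factor through free groups. In particular $\wt\Gamma_1\cong\Gamma_1\times Z$. So $\uA(\wt\Gamma_1)$ and $\uA(\Gamma_2)$ have finitely generated homology, by Theorem \ref{known}(3). By Theorem \ref{product}, each group $\Rdef_n(\Gamma)$ is finitely generated. By Lemma \ref{moduli}, it is isomorphic to $\pi_n\M(\Gamma)$ for $n>0$. Theorem \ref{cyclic-Sylow}, applied at the primes $q\neq p$, shows that it is a finite $p$--group for $n>4$.

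The group $\Gamma$ retracts onto $F_g\times_GF_h$. Hence $\Rdef_n(F_g\times_GF_h)$ is a direct summand of $\Rdef_n(\Gamma)$, and Proposition \ref{free} completes the proof of (1).

For (2), consider the exact sequence of Theorem \ref{known}(1). Since $\Rdef_n(\Gamma)\neq0$ for infinitely many $n$, the Bott map fails to be an isomorphism in infinitely many degrees. By induction on $n$, the same sequence shows that each $\K_n(\Gamma)$ is finitely generated. It also shows that $\K_n(\Gamma)$ and $\K_{n-3}(\Gamma)$ together need at least as many generators as $\Rdef_n(\Gamma)$. So the number of generators of $\K_n(\Gamma)$ is unbounded. The groups $K^{-n}(X)$ are finitely generated and depend only on the parity of $n$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\Gamma=\Gamma_1\times_G\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are nontrivial finitely generated free groups mapping onto a finite group $G$. For an odd prime $p$, the following are equivalent.
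\begin{enumerate}
\item The Sylow $p$--subgroups of $G$ are cyclic.
\item For every $H\leq G$ and every $n>2$, we have $\pi_n\M(\Gamma_H)\otimes\Z_{(p)}=0$.
\item For every $H\leq G$, we have $\pi_n\M(\Gamma_H)\otimes\Z_{(p)}=0$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Gamma_H=(\Gamma_1)_H\times_H(\Gamma_2)_H$, and condition (1) passes to subgroups. So (1) implies (2) by Theorem \ref{cyclic-Sylow}. Clearly (2) implies (3). A noncyclic group of odd prime power order contains a subgroup $H\cong(\Z/p)^2$. For such an $H$, Proposition \ref{free} and Lemma \ref{moduli} show that (3) fails.
\end{proof}

\section{Retracts and remaining cases}\label{sec-further}

Since $\M$ is a functor, the failure of vanishing passes from a retract of a group to the group itself. This gives many more examples.

\begin{corollary}
Let $\Delta$ be a finitely generated group with a finite index subgroup that retracts onto $F_2\times F_2$. Then $\Delta$ has a finite index subgroup $\Delta'$ for which $\pi_n\M(\Delta')\neq0$ for infinitely many $n$, and $\K_*(\Delta')$ is not eventually Bott periodic. This applies to every right-angled Artin group whose defining graph contains an induced $4$--cycle.
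\end{corollary}

\begin{proof}
Let $G=(\Z/3)^2$, and let $\Delta'$ be the preimage of $F_2\times_GF_2$ under the retraction. Then $\Delta'$ retracts onto $F_2\times_GF_2$. Apply Proposition \ref{free}, Lemma \ref{moduli} and Theorem \ref{known}(1). A right-angled Artin group retracts onto the subgroup generated by any set of vertices, and the vertices of an induced $4$--cycle generate $F_2\times F_2$.
\end{proof}

We end with two cases that our arguments do not decide. For $p=2$, inequality \eqref{recurrence} no longer forces growth. So there may be noncyclic $2$--groups for which vanishing holds.

\begin{question}
Does Theorem \ref{criterion} hold for $p=2$ if ``cyclic'' is replaced by ``cyclic or dihedral'', with the Klein four group counted as dihedral?
\end{question}

In Theorem \ref{main}, the maps from the surfaces to $BG$ are zero on $H_2$. This is what allows them to lift to the Heisenberg group. When one of them is nonzero on $H_2$, Theorem \ref{product} calls instead for the moduli spaces of projectively flat connections on bundles of nonzero degree.

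\begin{question}
Let $G=(\Z/p)^2$, and suppose that $\pi_1M^g\to G$ is nonzero on $H_2$. Does $\pi_1M^g\times_G\pi_1M^h$ satisfy {\rm(V)} for every surjection $\pi_1M^h\to G$?
\end{question}

\end{document}
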